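\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Area-minimizing graphs with low regularity]{A short proof that
Ritor\'e's graphs with low regularity are area-minimizing in the
Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ritor\'e constructed entire $t$-graphs in the subriemannian Heisenberg
group $\hh^1$ from continuous monotone angle functions on a horizontal
line, or on finitely many horizontal halflines with a common endpoint.
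He proved that they are locally Lipschitz and area-minimizing. We give
a short, self-contained proof, based on an explicit solution of the
planar eikonal equation whose rotated gradient calibrates the graph.
\end{abstract}

\maketitle

\section{Introduction}

Minimizers of the subriemannian area in the Heisenberg group $\hh^1$
can be far from smooth. Their existence theory goes back to Garofalo
and Nhieu \cite{gn}. Entire minimal $t$-graphs of class $C^2$ were
classified by Cheng, Hwang, Malchiodi and Yang \cite{chmy}, and
Ritor\'e and Rosales \cite{rr} found the area-stationary ones and
showed by calibration that they minimize. Examples of lower regularity
appear in Pauls \cite{pauls}, Cheng, Hwang and Yang \cite{chy1}, and
Monti, Serra Cassano and Vittone \cite{mscv}. Ritor\'e \cite{r}
obtained a large family of locally Lipschitz entire minimizers by
drawing, from each point of a horizontal line or of a finite union of
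horizontal halflines, two horizontal halflines at a prescribed angle.
The angle need only be continuous and monotone.

The proof in \cite{r} begins with smooth angle functions. It extends
the horizontal normal to a vector field on each side of the singular
line, applies a divergence theorem for sets of finite perimeter cut by
piecewise smooth domains, and checks that the fluxes through the
interface cancel. Continuous angles are reached by approximation, with
uniform estimates on the approximating graphs and a computation of the
limit normal. The argument is then repeated for several halflines.
Giovannardi, Pozuelo and Ritor\'e \cite{gpr} follow this scheme for a
singular line in the sub-Finsler setting. For constant angles,
Nicolussi Golo and Ritor\'e \cite{ngr} gave a shorter proof, which
combines the calibration theorem \cite[Theorem~2.1]{mscv} with a flux
condition on the interfaces.

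The purpose of this note is to prove Ritor\'e's theorem in full
generality without approximating the surfaces and without computing
any flux through an interface. We write down a Lipschitz function
$\phi$ on the plane whose gradient is the unit direction of the
projected halflines. The calibration is its rotated gradient, which is
divergence-free whatever the regularity of $\phi$. Conditions on
interfaces reduce to the continuity of $\phi$, which is evident from
its formula. Besides the definition of perimeter, we use only
elementary properties of Euclidean Lipschitz functions and the
Euclidean divergence theorem for a Lipschitz subgraph.

The general ideas involved are known. Calibrating by vertical
translates of the horizontal normal is the method of \cite{rr} and
\cite{bscv}, and regularizing a weakly divergence-free calibration is
the idea of \cite[Theorem~2.1]{mscv}, of which
Lemma~\ref{lem:cal} below is an elementary variant. The level curves
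of $\phi$ are the seed curves of Garofalo and Pauls \cite{gp}, and away
from the singular set $\phi$ is a characteristic coordinate in the
sense of Cheng, Hwang and Yang \cite{chy2}. Rotation by $\pi/2$ also
links the planar least gradient problem with optimal transport and its
$1$-Lipschitz potentials, see \cite{grs} and \cite{ds}. Our
contribution is the global formula \eqref{eq:phi}, valid across the
singular set and for nonsmooth angles, and the proof that results from
it.

Section~\ref{sec:prelim} contains the minimality criterion. In
Section~\ref{sec:line} we apply it to the graphs with one singular
line, which gives \cite[Proposition~3.2]{r}. In
Section~\ref{sec:halflines} we glue these graphs and obtain
\cite[Theorem~4.1]{r} and \cite[Example~4.3]{r} in a single statement.
The singular sets and the $C^{1,1}$ regularity of the more regular
examples are read off from the same computation.

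\section{Preliminaries}
\label{sec:prelim}

We write points of $\hh^1=\rr^2\times\rr$ as $(z,t)$, with $z=(x,y)$,
and use the conventions of \cite{r}. The horizontal distribution has
the orthonormal frame
\[
X=\partial_x+y\,\partial_t,\qquad Y=\partial_y-x\,\partial_t .
\]
A horizontal field $U=aX+bY$ is identified with the pair $(a,b)$. Its
divergence $\divv U=Xa+Yb$ equals its Euclidean divergence in $\rr^3$.
We let $J(a,b):=(-b,a)$, and $\nabla$ denotes the Euclidean gradient in
$\rr^2$.

The \emph{perimeter} of a measurable set $E$ in an open set $\Omega$ is
\[
|\partial E|(\Omega):=\sup\bigg\{\int_E\divv U :
U\in C^1_c(\Omega)\text{ horizontal},\ |U|\le 1\bigg\},
\]
where integrals are taken with respect to Lebesgue measure. A set $E$
of locally finite perimeter is \emph{area-minimizing} if
$|\partial E|(\Omega)\le|\partial F|(\Omega)$ for every bounded open
set $\Omega$ and every measurable $F$ such that $E\triangle F$ has
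compact closure in $\Omega$. The graph of $u:\rr^2\to\rr$ is called
area-minimizing if its subgraph $E=\{t<u(z)\}$ is.

Lipschitz will always mean Lipschitz in the Euclidean sense. Let $u$ be
locally Lipschitz, with subgraph $E$, and let $U=aX+bY$ be of class
$C^1$ with compact support. The Euclidean product of $U$ with
$(-\nabla u,1)$ is $-a(u_x-y)-b(u_y+x)$, so the Euclidean divergence
theorem \cite{eg} gives
\begin{equation}
\label{eq:gauss}
\int_E\divv U=-\int_{\rr^2}\big\langle U(z,u(z)),\nabla u+Jz\big\rangle\,dz .
\end{equation}
When $u$ is $C^1$, the \emph{singular set} of its graph, where the
tangent plane is horizontal, lies over $\{\nabla u+Jz=0\}$.

We say that a locally Lipschitz function $\phi:\rr^2\to\rr$ is a
\emph{potential} for $u$ if, almost everywhere,
\begin{equation}
\label{eq:pot}
|\nabla\phi|=1\qquad\text{and}\qquad
\nabla u+Jz=\lambda\,J\nabla\phi\quad\text{with }\lambda=\lambda(z)\ge 0 .
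\end{equation}
For instance, $|z|$ is a potential for $u=0$. Rotations about the
$t$-axis preserve the horizontal distribution. Since they commute with
$J$, they also preserve \eqref{eq:pot}.

\begin{lemma}
\label{lem:cal}
If a locally Lipschitz function $u:\rr^2\to\rr$ has a potential, then
its subgraph $E$ has locally finite perimeter and is area-minimizing.
\end{lemma}

\begin{proof}
Let $\Omega$ be bounded and open, and let
$D:=\{z:(z,u(z))\in\Omega\}$. As $\lambda=|\nabla u+Jz|$ is locally
bounded, \eqref{eq:gauss} gives
\[
|\partial E|(\Omega)\le\int_D\lambda\,dz<\infty .
\]

Let $\phi^\eps$ be the standard mollification of the potential $\phi$,
and consider the smooth horizontal field
$V_\eps:=-J\nabla\phi^\eps=\phi^\eps_y\,X-\phi^\eps_x\,Y$. Then
$|V_\eps|\le 1$ and $\divv V_\eps=\phi^\eps_{yx}-\phi^\eps_{xy}=0$.
Given a competitor $F$, take $\eta\in C_c^\infty(\Omega)$ with
$0\le\eta\le1$ and $\eta=1$ near the closure of $E\triangle F$. Since
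$\divv(\eta V_\eps)$ vanishes on $E\triangle F$, we get from
\eqref{eq:gauss} and \eqref{eq:pot}
\[
|\partial F|(\Omega)\ge\int_F\divv(\eta V_\eps)=\int_E\divv(\eta V_\eps)
=\int_D\eta(z,u(z))\,\lambda\,\langle\nabla\phi^\eps,\nabla\phi\rangle\,dz .
\]
Let $\eps\to0$, so that $\nabla\phi^\eps\to\nabla\phi$ in $L^1(D)$, and
then let $\eta$ increase to $1$ on $\Omega$. The right side tends to
$\int_D\lambda\,dz\ge|\partial E|(\Omega)$.
\end{proof}

\section{Graphs with one singular line}
\label{sec:line}

Let $\alpha:\rr\to(0,\pi)$ be continuous and non-increasing, so that
$\beta:=\cot\alpha$ is continuous and non-decreasing. Ritor\'e's
surface $\Sigma_\beta$ is the union, over $v\in\rr$, of the two
horizontal halflines
\[
w\mapsto\big(v+w\cos\alpha(v),\ \pm w\sin\alpha(v),\ \mp vw\sin\alpha(v)\big),
\qquad w\ge0 .
\]
A point $(x,y,t)$ lies on one of these two halflines exactly when
$x=v+|y|\,\beta(v)$ and $t=-vy$. For fixed $y$, the map
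$v\mapsto v+|y|\,\beta(v)$ is an increasing homeomorphism of $\rr$.
Hence there is a unique function $\xi=\xi(z)$ with
\begin{equation}
\label{eq:xi}
x=\xi+|y|\,\beta(\xi),
\end{equation}
and $\Sigma_\beta$ is the graph of
\[
u(z):=-y\,\xi(z).
\]
The projected halfline through $z$ starts at $f(z):=(\xi(z),0)$. We
define
\begin{equation}
\label{eq:phi}
\phi(z):=|z-f(z)|+\int_0^{\xi(z)}\cos\alpha(v)\,dv .
\end{equation}

\begin{theorem}
\label{thm:line}
The function $u$ is locally Lipschitz and $\phi$ is a potential for it.
In particular, the subgraph of $u$ has locally finite perimeter and
$\Sigma_\beta$ is area-minimizing.
\end{theorem}

\begin{proof}
Take two points $z$, $z_0$, and write $\xi=\xi(z)$, $\xi_0=\xi(z_0)$.
By \eqref{eq:xi},
\[
(\xi-\xi_0)+|y|\,\big(\beta(\xi)-\beta(\xi_0)\big)
=(x-x_0)-(|y|-|y_0|)\,\beta(\xi_0).
\]
The two terms on the left cannot have opposite signs, so
\[
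|\xi-\xi_0|\le|x-x_0|+|\beta(\xi_0)|\,|y-y_0| .
\]
The choice $z_0=0$ shows that $\xi$ is locally bounded, and then the
same inequality shows that it is locally Lipschitz. Therefore $u$ and
$\phi$ are locally Lipschitz. Moreover $\xi$ is increasing and
$1$-Lipschitz in $x$, so $0\le\xi_x\le1$ wherever this derivative
exists.

By Rademacher's theorem, it suffices to check \eqref{eq:pot} at a point
$z$ with $y\neq0$ where $\xi$ is differentiable. The unit vector
$e:=(z-f)/|z-f|$ has first component $\cos\alpha(\xi)$, so the chain
rule gives
\[
\nabla\phi=\big(e-\cos\alpha(\xi)\,\nabla\xi\big)+\cos\alpha(\xi)\,\nabla\xi=e .
\]
Since $\xi$ is constant on the halfline from $f(z)$ through $z$, we have
$(x-\xi)\,\xi_x+y\,\xi_y=0$. Hence
\begin{equation}
\label{eq:normal}
\nabla u+Jz=(-y-y\,\xi_x,\ x-\xi-y\,\xi_y)=(1+\xi_x)\,J(z-f).
\end{equation}
This is \eqref{eq:pot} with $\lambda=(1+\xi_x)\,|z-f|$, and
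Lemma~\ref{lem:cal} applies.
\end{proof}

Formula \eqref{eq:normal} also yields the regularity statements of
\cite[Lemma~3.1]{r}. They are not needed for minimality.

\begin{proposition}
Suppose that $\beta\in C^m(\rr)$, $m\ge2$. Then $u$ is $C^m$ on
$\{y\neq0\}$ and locally $C^{1,1}$ on $\rr^2$, and the singular set of
$\Sigma_\beta$ is the $x$-axis. If $\beta(x)\neq0$, then $u$ is not
$C^2$ near $(x,0)$, while $u=-xy$ wherever $\beta(\xi)=0$.
\end{proposition}

\begin{proof}
By the implicit function theorem, $\xi$ is $C^m$ on $\{y\ne0\}$, with
$\xi_x=(1+|y|\,\beta'(\xi))^{-1}$. This expression is locally Lipschitz
on all of $\rr^2$. So $u$ is locally $C^{1,1}$, and \eqref{eq:normal}
holds everywhere with this value of $\xi_x$. Its right side vanishes
exactly when $y=0$. Its second component reads
$u_y+x=(1+\xi_x)\,|y|\,\beta(\xi)$, whose one-sided $y$-derivatives at
$(x,0)$ are $\pm2\beta(x)$. The last claim is immediate from
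\eqref{eq:xi}.
\end{proof}

\begin{example}
The following cases are taken from \cite{r}. A constant $\beta$ gives
$u=-xy+\beta\,y|y|$. The function $\beta(v)=\max\{v,0\}$ gives $u=-xy$
for $x\le0$ and $u=-xy/(1+|y|)$ for $x\ge0$, which is not $C^1$. The
Cantor function is also an admissible $\beta$, since the proof of
Theorem~\ref{thm:line} never differentiates $\beta$.
\end{example}

\section{Graphs with several singular halflines}
\label{sec:halflines}

Let $L_i=\{sv_i:s\ge0\}$, $i=1,\dots,k$, be halflines in $\rr^2$ with
$|v_i|=1$, and let $\alpha_i:[0,\infty)\to(0,\pi)$ be continuous and
non-increasing. Let $W_i$ be the closed wedge, with vertex $0$, of the
vectors making an angle at most $\alpha_i(0)$ with $L_i$. We assume
that these wedges have pairwise disjoint interiors.

From each point $(sv_i,0)$, $s\ge0$, draw the two horizontal halflines
whose projections make angles $\pm\alpha_i(s)$ with $v_i$. Let
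$\Sigma_\alpha$ be the union of all these halflines with the part of
the plane $t=0$ that lies outside the wedges. When
$\sum_i\alpha_i(0)=\pi$, the wedges cover the plane and $\Sigma_\alpha$
is the surface of \cite[Theorem~4.1]{r}. When $k=1$, it is the surface
of \cite[Example~4.3]{r}.

\begin{theorem}
\label{thm:halflines}
The set $\Sigma_\alpha$ is the graph of a locally Lipschitz function
$u:\rr^2\to\rr$, and it is area-minimizing.
\end{theorem}

\begin{proof}
Fix $i$ and use rotated coordinates in which $v_i=(1,0)$. Extend
$\alpha_i$ to $\rr$ by the constant $\alpha_i(0)$, and let $\xi_i$,
$u_i$, $\phi_i$ be the corresponding functions of
Section~\ref{sec:line}. By \eqref{eq:xi}, $\xi_i$ has the sign of
$x-|y|\cot\alpha_i(0)$, so $W_i=\{\xi_i\ge0\}$ and
$\partial W_i=\{\xi_i=0\}$. Thus the halflines drawn from $L_i$ form
the graph of $u_i$ over $W_i$, and
\[
u_i=0,\qquad \phi_i=|z|\qquad\text{on }\partial W_i .
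\]
Back in the original coordinates, we may therefore define continuous
functions by
\[
(u,\phi):=\begin{cases}
(u_i,\phi_i)&\text{on }W_i,\\
(0,|z|)&\text{outside the wedges},
\end{cases}
\]
and $\Sigma_\alpha$ is the graph of $u$. Any segment splits into
finitely many subsegments, on each of which $(u,\phi)$ agrees with one
of these $k+1$ locally Lipschitz pairs. Hence $u$ and $\phi$ are
locally Lipschitz. Each pair satisfies \eqref{eq:pot}, and $(u,\phi)$
coincides with one of them near every point outside the null set
$\bigcup_i\partial W_i$. So $\phi$ is a potential for $u$, and
Lemma~\ref{lem:cal} concludes the proof.
\end{proof}

To locate the singular set, put $f:=\xi_i\,v_i$ on $W_i$ and $f:=0$
outside the wedges. This map is locally Lipschitz by the same argument,
and its fixed points form the set $\bigcup_iL_i$. By \eqref{eq:normal},
\[
|z-f|\le|\nabla u+Jz|\le2\,|z-f|\qquad\text{almost everywhere.}
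\]
Whenever $u$ is $C^1$, the singular set of $\Sigma_\alpha$ is therefore
$\bigcup_iL_i\times\{0\}$.

\begin{example}[Cones]
Suppose that every $\alpha_i$ is constant. In the coordinates adapted
to $W_i$ we have $\xi_i=x-|y|\cot\alpha_i$. So $u$ is positively
homogeneous of degree two, and $\Sigma_\alpha$ is an area-minimizing
cone for the dilations $(z,t)\mapsto(rz,r^2t)$. If the wedges cover the
plane, \eqref{eq:normal} becomes $\nabla u+Jz=2J(z-f)$. The cone is
then of class $C^{1,1}$, and its singular set consists of the $k$
prescribed halflines. For $k=1$ and $v_1=(1,0)$ we get instead the
locally Lipschitz cones
\[
u(x,y)=-y\,\max\{x-|y|\cot\alpha_1,\,0\},
\]
which generalize \cite[Example~7.2]{chy1}.
\end{example}

\end{document}
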